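# Nonlinear evolution PDEs in complex sectors: existence, uniqueness and Borel summability with and without the cone condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fully nonlinear systems of order $n\ge2$,
$$u_t+P(t,-\partial_x)u=g\big(x,t,\{\partial_x^\beta u\}_{|\beta|\le n}\big),\qquad u(x,0)=u_I(x),$$
for large $x$ in a polysector of $\mathbb C^d$. For quasilinear systems with a constant diagonalizable symbol obeying a cone condition, Costin and Tanveer proved existence, uniqueness and Borel summability.

We determine when the cone condition can be dropped. Uniqueness never needs it: it holds in every polysector of opening greater than $\pi(n-1)/n$, and this angle is sharp. Existence and Borel summability hold without it, in all but finitely many directions, if $d=1$, the equation is analytic in $t$, and the leading matrix is invertible. Counterexamples show that none of these three hypotheses can be removed. Summability of the small-time expansion follows.

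Under the cone condition we extend the theorems of Costin and Tanveer, in every dimension, to fully nonlinear systems with time-dependent, non-diagonalizable symbols. No rate of decay is assumed.

## 1. Introduction

### 1.1. General considerations

Evolution equations of order $n\ge 2$ in space lie outside the Cauchy–Kowalevski theory, and their series solutions usually diverge. Costin and Tanveer [8], extending [7], constructed solutions of quasilinear systems for large $x$ in a polysector. They proved that these are the Borel sums of their expansions in the variables $x_i^{n/(n-1)}$. To our knowledge these are still the most general results for this problem.

Their main hypothesis is a cone condition, which confines the eigenvalues of the principal symbol to an open half-plane. It fails, after every rotation of $x$, for the complexified nonlinear Schrödinger equation. Summability theory for ordinary differential equations needs no such restriction [3], so it is natural to ask whether it is needed here. Theorems 3 and 4 answer this question.

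Summability in $t$ is known for the heat equation [14], for linear equations with constant coefficients [2, 17], and for the Burgers equation [15]. Theorem 3 is in the spirit of summability in a monomial, here $t/x^n$. That notion was introduced in [4] for doubly singular ODEs and applied to other classes of singular PDEs in [5, 6].

Several of our tools are borrowed.

- Section 4 adapts Schauder theory for Petrovskii-parabolic systems [9], using the Hardy–Littlewood form of the Hölder norm.
- Section 5 follows the scheme of [8], a Borel transform in $x$ followed by Écalle acceleration, with measures in place of functions.
- The exponent in our uniqueness lemma is that of the classical uniqueness classes [10].
- The variable $xt^{-1/n}$ of Section 6 appears, under the cone condition, in [8, §6].
- Giving up radius of analyticity to control a derivative is the idea of the abstract Cauchy–Kowalevski theorem [18]; compare also [12, 13].

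The new point in Section 6 is that the equation has a first-order principal part in the Borel plane of $(x^n/t)^{1/(n-1)}$. Continuation along an entire ray then reduces the radius of analyticity in $t$ only by a *finite* factor, whatever the arguments of the eigenvalues.

### 1.2. Notation

Throughout,
$$k=\frac n{n-1},\qquad D=-\partial_x,\qquad Ju=(D^\beta u)_{|\beta|\le n}.$$
Note that $\frac\pi{2k}+\frac\pi{2n}=\frac\pi2$. For $p\in\mathbb C^d$ and for multiindices, $|p|=\sum|p_i|$. Values of $u$ and $Ju$ carry the maximum norm. We write $x^\alpha=\prod x_i^{\alpha_i}$ and $\Gamma(1+\alpha)=\prod\Gamma(1+\alpha_i)$. Expressions such as $pe^{i\theta}$, $x^{-1/N}$ and $s^{1/k}/x$ are taken componentwise.

Polysectors lie on the Riemann surface of the logarithm:
$$S(\psi,\sigma)=\{x:\ |\arg x_i-\psi_i|<\sigma,\ |x_i|>\rho,\ i\le d\}.$$
The radius $\rho$ is large and may be increased when needed. "$x\to\infty$" means $\min|x_i|\to\infty$. Limits and bounds are uniform in $t$.

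## 2. Problem statement and main results

### 2.1. Setting and assumptions

For $u\in\mathbb C^m$ and $0\le t\le T$, consider
$$u_t+P(t,D)u=g(x,t,Ju),\qquad u(x,0)=u_I(x).\tag{1}$$

**Assumptions A** (in a polysector $S$).

1. $P(t,p)$ is a matrix of polynomials in $p$ of degree at most $n$, with coefficients continuous in $t$. Its part of degree $n$ is $P_n$.
2. $g(x,t,w)$ is bounded and continuous on $S\times[0,T]\times\{|w|<\epsilon\}$, and analytic in $(x,w)$. The function $u_I$ is analytic in $S$.
3. $u_I(x)$, $g(x,t,0)$ and $\partial_wg(x,t,0)$ tend to $0$ as $x\to\infty$.

A *solution in $S$* is a continuous function on $S\times[0,T]$, analytic in $x$, with $\sup|Ju|<\epsilon$, which satisfies (1).

Let $\mathcal C_\phi$ be the set of $p$ such that, for each $i$, either $p_i=0$ or $|\arg p_i|\le\phi$.

**Cone condition $(C_\phi)$.** We have $0<\phi<\frac\pi{2n}$, and all eigenvalues of $P_n(t,p)$ have positive real part for $t\in[0,T]$ and $0\neq p\in\mathcal C_\phi$.

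### 2.2. Existence and uniqueness for large $x$

**Theorem 1.**

(i) *If Assumptions A hold in $S(\psi,\sigma)$ with $\sigma>\frac\pi{2k}$, then (1) has at most one solution there.*

(ii) *Suppose Assumptions A hold in $S(0,\frac\pi2+\phi)$ and $(C_\phi)$ holds. For every $\phi'\in(0,\phi)$ there is a solution in $S(0,\frac\pi2+\phi')$, and $Ju\to0$ as $x\to\infty$. If $u_I$ and $g(x,t,0)$ are $O(x^{-\alpha})$ for some $\alpha\in[0,\infty)^d$, then so is $u$.*

**Notes.** 1. Since $(C_\phi)$ is open in $\phi$, this contains the large-$x$ result [8, Theorem 1]. There $P$ is constant and diagonalizable, and $g$ is a polynomial of restricted form in the derivatives. The data are $O((x_1\cdots x_d)^{-1})$, and the coefficients of the nonlinearity decay algebraically in each variable.

2. The angle in (ii) is sharp. Let $P$ be constant, and suppose $P_n(p^0)$ has an eigenvalue with negative real part, where $p_i^0\ne0$ and $|\arg p_i^0|<\phi'$. Take $g=0$ and $u_I=v/(x_1\cdots x_d)$ with $v\in\mathbb C^m$. For a solution in $S(0,\frac\pi2+\phi')$, the inverse Laplace transform of $D_1^2\cdots D_d^2u$ is exponentially bounded on $\mathbb R_+p^0$ [8, §3]. But it equals $p_1^2\cdots p_d^2e^{-tP(p)}v$, which is not exponentially bounded for some basis vector $v$.

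### 2.3. Borel summability under the cone condition

**Condition B.** $P$ is as in Assumptions A. For some $N\in\mathbb N$, the functions $g$ and $u_I$ are bounded, continuous, and analytic in $(x^{-1/N},w)$ near the origin. At the origin, $u_I$, $g$ and $\partial_wg$ vanish.

Assumptions A then hold in every polysector, and (1) has a unique formal solution
$$\tilde u=\sum_{0\ne\alpha\in(\mathbb N_0/N)^d}u_\alpha(t)x^{-\alpha}.$$
Indeed, $u_\alpha'+P(t,0)u_\alpha$ is determined by the $u_{\alpha'}$ with $|\alpha'|<|\alpha|$. Put
$$\mathcal B_k\tilde u(\zeta,t)=\sum_\alpha\frac{u_\alpha(t)\,\zeta^\alpha}{\Gamma(1+\alpha/k)},$$
and define $\mathcal B_1$ in the same way with $1$ in place of $k$.

We call $\tilde u$ *$k$-summable in the direction $\theta\in\mathbb R^d$* if the following holds for some $\delta>0$. The series $\mathcal B_k\tilde u$ converges near $0$ and continues analytically to the set where each $\zeta_i$ satisfies $|\zeta_i|<\delta$ or $|\arg\zeta_i-\theta_i|<\delta$. There it is continuous in $t$ and $O(e^{C|\zeta|^k})$. The *Borel sum* is
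$$u(x,t)=\int_{\mathbb R_+^d}e^{-s_1-\dots-s_d}\,\mathcal B_k\tilde u(s^{1/k}/x,t)\,ds.\tag{2}$$
Rotating the paths extends it to $S(-\theta,\sigma)$ for some $\sigma>\frac\pi{2k}$. This is ordinary Borel summation in the variables $x_i^{n/(n-1)}$.

**Theorem 2.** *Under Condition B and $(C_\phi)$, the series $\tilde u$ is $k$-summable in every direction with $\max|\theta_i|<\phi+\frac\pi{2n}$. Its sum is the solution of Theorem 1(ii).*

This extends [8, Theorem 2], with the same range of directions.

### 2.4. Removal of the cone condition

Let $d=1$, and write $P_n(t,p)=A(t)p^n$ and $A=A(0)$. Call $\theta$ *singular* if $e^{in\theta}A$ has a negative real eigenvalue. There are at most $mn$ singular directions modulo $2\pi$. The next theorem is our main result.

**Theorem 3.** *Let $d=1$ and $\det A\ne0$. Assume Condition B, with $P$ and $g$ jointly analytic in $t$ on a neighborhood of $|t|\le T_0$. Let $\Theta$ be a bounded open interval whose closure contains no singular direction.*

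*Then there are $T,c_0,C,\nu>0$ such that $\mathcal B_k\tilde u$ converges for $|t|\le T$, $|t\zeta^n|\le c_0$, and continues analytically to*
$$0<|t|\le T,\qquad \arg\zeta+\tfrac1n\arg t\in\Theta.\tag{3}$$
*On both sets $|\mathcal B_k\tilde u|\le Ce^{\nu|\zeta|^k}$.*

*In particular, on $[0,T]$ the series $\tilde u$ is $k$-summable in every direction $\theta\in\Theta$. Its sum is the unique solution of (1) in $S(-\theta,\sigma)$, for some $\sigma>\frac\pi{2k}$.*

*If $A(t)$ is constant, one can take $T=c(A,n,\Theta)\,T_0$. For autonomous equations $T$ is therefore arbitrary.*

**Corollary.** *In the setting of Theorem 3, let $\theta$ be nonsingular and $|x|$ large. The formal Taylor series in $t$ of the solution is $\frac1{n-1}$-summable in the direction $\arg t=n(\theta+\arg x)$. That is, it is the Gevrey expansion of order $n-1$ of an analytic function, in a sector of opening greater than $(n-1)\pi$ bisected by that direction.*

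**Notes.** 1. Jordan blocks and resonances are allowed, and $0$ may lie inside the convex hull of the eigenvalues of $A$.

2. For the system $u_t=iu_{xx}+2iu^2v$, $v_t=-iv_{xx}-2iv^2u$, the singular directions are $\frac\pi4+\frac\pi2\mathbb Z$. Theorem 3 applies on every $[0,T]$, for all data analytic and vanishing at infinity.

3. The Corollary covers KdV with decaying rational data, at large $|x|$. Such expansions are studied by formal methods in [16].

### 2.5. Optimality

**Theorem 4.**

(i) *For every $n\ge2$ and $\sigma<\frac\pi{2k}$, uniqueness fails for $u_t=D^nu$ in $S(0,\sigma)$.*

(ii) *Singular directions must be excluded: the problem $u_t=u_{xx}$, $u_I=1/x$ has no solution in $S(0,\sigma)$ if $\sigma>\frac\pi4$.*

(iii) *Each class below contains a linear system satisfying Condition B that has no solution in any $S(\psi,\sigma)$ with $\sigma>\frac\pi{2k}$, for any $T>0$:*

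- (a) *$d=1$, $n=3$, constant coefficients, $\det A=0$;*
- (b) *$d=2$, $n=2$, constant coefficients, with $P_2(1,0)$ and $P_2(0,1)$ invertible;*
- (c) *$d=1$, $n=2$, $A$ constant and invertible, coefficients $C^\infty$ in $t$.*

We do not address whether multisummability, with several levels, survives when $\det A=0$.

## 3. Uniqueness and preliminary estimates

**Lemma 1.** *Let $\sigma>\frac\pi{2k}$. Let $y$ be continuous on $S(\psi,\sigma)\times[0,T]$, analytic in $x$ and polynomially bounded. If*
$$|y(x,t)|\le C\int_0^t|Jy(x,s)|\,ds,$$
*then $y=0$.*

*Proof.* Fix $\sigma'\in(\frac\pi{2k},\sigma)$ and $x^0=re^{i\psi}$ with $r\in(1,2)^d$. There is $\delta>0$ such that, for large $z$ with $|\arg z|\le\sigma'$, the closed polydisc of center $zx^0$ and radius $\delta|z|$ lies in the polysector.

Apply the hypothesis $q$ times, each time with Cauchy's estimate and a loss of radius $\delta|z|/q$. This gives
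$$|y(zx^0,t)|\le C|z|^C\frac{(C_1T)^q}{q!}\Big(1+\frac{q^n}{(\delta|z|)^n}\Big)^q\le C|z|^C\Big[eC_1T\Big(\frac1q+\frac{q^{n-1}}{(\delta|z|)^n}\Big)\Big]^q.$$
Take $q=\lfloor c|z|^k\rfloor$ with $c$ small. For large $z$ the bracket is at most $e^{-1}$.

Thus $y(zx^0,t)=O(e^{-c'|z|^k})$ in a sector of opening greater than $\pi/k$. By the Phragmén–Lindelöf principle it vanishes. So $y$ vanishes on an open subset of $e^{i\psi}\mathbb R^d$, and hence everywhere. ∎

Since $g$ is uniformly Lipschitz in $w$ on $|w|\le\epsilon'<\epsilon$, Lemma 1 applies to the difference of two solutions. This proves Theorem 1(i).

Let $E(t,s,p)$ solve $\partial_tE=-P(t,p)E$ with $E(s,s,p)=I$. It is entire in $p$.

**Lemma 2.** *Under $(C_\phi)$ there are $C,c,M>0$ such that*
$$\|E(t,s,p+z)\|\le Ce^{(t-s)(-c|p|^n+M|z|^n)}\qquad(p\in\mathcal C_\phi,\ z\in\mathbb C^d,\ 0\le s\le t\le T).\tag{4}$$
*Without $(C_\phi)$, (4) holds for $p=0$ with $M=1+\max_{t,\,|z|=1}\|P_n(t,z)\|$.*

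*Proof.* Compactness and homogeneity give $\|e^{-\tau P_n(s,p)}\|\le C_0e^{-2c\tau|p|^n}$ for $\tau\ge0$ and $p\in\mathcal C_\phi$. By uniform continuity and Young's inequality, there are $\delta$ and $M$ such that
$$C_0\|P(t,p+z)-P_n(s,p)\|\le c|p|^n+M(1+|z|^n)\qquad\text{for }|t-s|\le\delta.$$
Gronwall's inequality gives (4) for $t-s\le\delta$. The general case is a product of at most $1+T/\delta$ such factors. The last assertion follows from $\|P(t,z)\|\le M|z|^n+C$. ∎

Write $g=\sum_\kappa g_\kappa(x,t)w^\kappa$.

**Lemma 3.** *Let $\mathcal A$ be a commutative Banach algebra, and let $\mathcal J$ be a linear map from $\mathcal A^m$ to jets with entries in $\mathcal A$. Suppose $\|\mathcal J\|\le C_1$ and $\|g_\kappa\|\le C_1^{1+|\kappa|}$. Suppose also that $\|g_\kappa\|\le\eta$ for $|\kappa|\le1$, where $\eta$ is small enough in terms of $C_1$. Then $h=\sum g_\kappa(\mathcal Jh)^\kappa$ has a solution with $\|h\|\le2\eta$, obtained by iteration from $0$.*

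*Proof.* On the ball of radius $2\eta$, the right side has norm at most $\eta+C\eta^2$ and Lipschitz constant at most $C\eta$. ∎

**Reduction to zero data.** Replacing $u$ by $u-u_I$ changes $g$ into $g(x,t,w+Ju_I)-P(t,D)u_I$. By Cauchy's estimates all hypotheses persist, after reducing $\epsilon$ and shrinking the angle by an arbitrarily small amount. Under Condition B, $\mathcal B_ku_I$ is entire in $\zeta^{1/N}$ and $O(e^{C|\zeta|^k})$. In Sections 4–6 we therefore take $u_I=0$.

## 4. Solution of the integral equation in products of half-planes

Assume $(C_\phi)$. For $\theta\in[-\phi,\phi]^d$ let
$$H_{\theta,R}=\{x:\ \Re(e^{i\theta_i}x_i)>R,\ i\le d\}.$$
A rotation reduces $\theta$ to $0$ and replaces $P(t,p)$ by $P(t,pe^{i\theta})$. Then (4) holds for $p\in[0,\infty)^d$, and all constants below are independent of $\theta$ and $R$.

For $h$ bounded and analytic in $H_{0,R}$, put
$$\|h\|_r=\sup_{H_{0,R+r}}|h|,\qquad [h]=\|h\|_0+\sup_{r>0}r^{1/2}\|\nabla h\|_r.$$
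Let $\mathcal A$ be the Banach algebra of continuous functions on $H_{0,R}\times[0,T]$, analytic in $x$, with finite norm $\sup_t[h]$.

### 4.1. The linear problem

**Lemma 4.** *There is a linear operator $\mathcal I$ such that $u=\mathcal Ih$ solves $u_t+P(t,D)u=h$, $u|_{t=0}=0$, and $\|J\mathcal Ih\|_{\mathcal A}\le C\|h\|_{\mathcal A}$.*

*Proof.* For a Schwartz function $\Psi(p)=\int\check\Psi(y)e^{-ip\cdot y}dy$, define
$$\Psi(D)h(x)=\int_{\mathbb R^d}\check\Psi(y)\,h(x+iy)\,dy.$$
Then $D_j\Psi(D)=(p_j\Psi)(D)$. By the Paley–Wiener theorem, $\Psi(D)h=0$ if $\Psi$ vanishes near $[0,\infty)^d$.

Let $\chi(p)=\prod\chi_0(p_i)$, where $\chi_0$ is smooth, equals $1$ on $[-1,\infty)$ and vanishes on $(-\infty,-2]$. Put $\lambda=(t-s)^{1/n}$, and let $U(t,s)$ be the operator with symbol $\chi(\lambda p)E(t,s,p)$.

By (4) and Cauchy's estimates, the functions $\chi(p)E(t,s,p/\lambda)$ form a bounded set in the Schwartz space. Hence $\|D^\beta U h\|_0\le C_\beta\lambda^{-|\beta|}\|h\|_0$, and $U(t,s)h\to h$ locally uniformly as $t-s\to0$. The operator does not depend on the scale of the cutoff. Differentiating with a fixed cutoff gives $\partial_tU=-P(t,D)U$. Thus
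$$\mathcal Ih=\int_0^tU(t,s)h(s)\,ds$$
solves the problem.

The kernel bound and Cauchy's estimate together give
$$\|D^\beta Uh\|_r\le C_\beta\varrho^{-|\beta|}\|h\|_0,\qquad \varrho=\lambda+r.$$
Let $h_\varrho(x)=h(x_1+\varrho,\dots,x_d+\varrho)$. Then $\|h-h_\varrho\|_0\le C\varrho^{1/2}[h]$ and $\|\nabla h_\varrho\|_0\le\varrho^{-1/2}[h]$. Split $h=(h-h_\varrho)+h_\varrho$ and let one derivative fall on $h_\varrho$. We obtain
$$\|D^\beta U(t,s)h\|_r\le C_\beta(\lambda+r)^{1/2-|\beta|}[h]\qquad(|\beta|\ge1,\ r\ge0).$$
For $|\beta|\le n$ and $r=0$ this is integrable in $s$, so $\|J\mathcal Ih\|_0\le C\|h\|_{\mathcal A}$. For $r\le1$,
$$\|\nabla J\mathcal Ih\|_r\le C\|h\|_{\mathcal A}\int_0^\infty(\tau^{1/n}+r)^{-n-1/2}d\tau=C'r^{-1/2}\|h\|_{\mathcal A}.$$
For $r\ge1$ Cauchy's estimate suffices. ∎

### 4.2. End of proof of Theorem 1

Cauchy's estimate gives $\|g_\kappa\|_{\mathcal A}\le C\sup_{H_{\theta,R-1}\times[0,T]}|g_\kappa|$. So for large $R$, Lemma 3 applies with $\mathcal J=J\mathcal I$ and $\eta=\eta(R)\to0$. It yields a solution in $H_{\theta,R}$ with $|Ju|\le C\eta(R)$.

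Each intersection $H_{\theta,R}\cap H_{\theta',R'}$ is convex. It contains a polysector with $\sigma>\frac\pi{2k}$, because $\frac\pi2-\phi>\frac\pi{2k}$. By part (i), all these solutions agree. Every $x\in S(0,\frac\pi2+\phi')$ lies in some $H_{\theta,R}$ with $R=\frac12\sin(\phi-\phi')\min|x_i|$. This proves existence, and that $Ju\to0$.

For the rate of decay, work with an angle between $\phi'$ and $\phi$. The function $y=\delta x^\alpha u$ solves a linear equation
$$y_t+P(t,D)y=\delta x^\alpha g(x,t,0)+B(x,t)Jy,\qquad B\to0\ \text{ as }x\to\infty.$$
For small $\delta$ the forcing is uniformly small, so the same construction gives a bounded solution with zero data. By Lemma 1 it equals $y$. ∎

## 5. Borel summability under the cone condition

Assume Condition B. For a point $p$ with arguments $\theta$, write $p=p'+p''$. Here $p'$ keeps the coordinates with $|\theta_i|\le\phi$, and $p''$ keeps the others. If $(C_\phi)$ is not assumed, put $p''=p$.

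### 5.1. Growth of $\mathcal B_1\tilde u$

**Lemma 5.** *With or without $(C_\phi)$, the function $\mathcal B_1\tilde u$ is entire in $p^{1/N}$. With $M$ as in Lemma 2 and $\nu$ large,*
$$|\mathcal B_1\tilde u(p,t)|\le C\exp\big(\nu|p|+(M+1)t|p''|^n\big).\tag{5}$$
*Under $(C_\phi)$, the solution of Theorem 1 equals $\int_{\mathbb R_+^d} e^{-|s|}\mathcal B_1\tilde u(s/x,t)\,ds$ for large positive $x$.*

*Proof.* Let $\mathcal E$ consist of the series $h=\sum h_\alpha(t)x^{-\alpha}$, $\alpha\in(\mathbb N_0/N)^d$, with continuous coefficients and
$$\sum_\alpha\sup_t|h_\alpha|\,\frac{R^{|\alpha|}}{\Gamma(1+\alpha)}<\infty\quad\text{for all }R.$$
These seminorms are submultiplicative, and $D_j$ increases them by a factor of at most $R$. So $\mathcal Ih=\int_0^tE(t,s,D)h(s)\,ds$ acts on $\mathcal E$.

Let $\mathsf m_a=p^{a-1}dp/\Gamma(a)$ on $[0,\infty)$ for $a>0$, and let $\mathsf m_0=\delta_0$. For $\theta\in\mathbb R^d$, associate with $h$ the measure
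$$h^\theta_t=\sum_\alpha h_\alpha(t)e^{i\alpha\cdot\theta}\,\mathsf m_{\alpha_1}\otimes\dots\otimes\mathsf m_{\alpha_d}.$$
Products become convolutions, and $D_j$ becomes multiplication by $p_je^{i\theta_j}$. Moreover $\mathcal B_1h(pe^{i\theta},t)=h^\theta_t(\prod[0,p_i])$. Put
$$W_\theta(p,t)=\exp\big(-\nu|p|-(M+1)t\,|(pe^{i\theta})''|^n\big),$$
$$\|h\|_\nu=\sup_\theta\ \inf\big\{\lambda([0,\infty)^d):\ W_\theta(\cdot,t)\,|h_t^\theta|\le\lambda\ \text{ for all }t\big\},$$
where $\lambda$ runs over positive measures.

The weight is submultiplicative in $p$, so the norm is submultiplicative. Also
$$|\mathcal B_1h(pe^{i\theta},t)|\le\|h\|_\nu/W_\theta(p,t).\tag{6}$$
By (6) and Cauchy's inequalities, the norm controls every seminorm of $\mathcal E$. An absolutely convergent series therefore converges in $\mathcal E$, and its tails are dominated by the sums of the dominating measures. So the elements of finite norm form a Banach algebra.

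By (4),
$$\|E(t,s,pe^{i\theta})\|\,W_\theta(p,t)\le Ce^{-c'(t-s)|p|^n}W_\theta(p,s).$$
Since $(1+|p|)^n\int_0^Te^{-c's|p|^n}ds$ is bounded, $\|J\mathcal Ih\|_\nu\le C\|h\|_\nu$ with $C$ independent of $\nu$. Finally, $\|x^{-\alpha}\|_\nu\le\nu^{-|\alpha|}$, so Lemma 3 applies with $\eta=O(\nu^{-1/N})$. The fixed point $h$ has no constant term, so $\mathcal Ih=\tilde u$. Now (6) gives (5).

Under $(C_\phi)$ we have $W_0=e^{-\nu|p|}$. The map $h\mapsto\int e^{-p\cdot x}dh_t^0$ is then a contractive homomorphism into the bounded analytic functions on $H_{0,\nu}$. It commutes with $D$ and with integration in $t$, so it sends $\tilde u$ to a solution. Theorem 1(i) and Fubini's theorem give the last assertion. ∎

### 5.2. Acceleration and proof of Theorem 2

We use Écalle's acceleration kernel, which is the entire Wright function
$$K(s)=\sum_{j\ge0}\frac{(-s)^j}{j!\,\Gamma(1-(j+1)/k)}.$$
It has the following classical properties [1, 11]:
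$$\int_0^\infty s^aK(s)\,ds=\frac{\Gamma(1+a)}{\Gamma(1+a/k)}\quad(\Re a\ge0),\qquad |K(s)|\le C_\vartheta e^{-c_\vartheta|s|^n}\quad\Big(|\arg s|\le\vartheta<\frac\pi{2n}\Big).\tag{7}$$
By (5) and Cauchy's inequalities, the sum of the moduli of the terms of $\mathcal B_1\tilde u$ is $O(e^{C|p|^n})$. For small $\zeta$, termwise integration therefore gives
$$\mathcal B_k\tilde u(\zeta,t)=\int_{\mathbb R_+^d}\mathcal B_1\tilde u(s\zeta,t)\prod_iK(s_i)\,ds.\tag{8}$$

Fix $\vartheta<\frac\pi{2n}$ and a small $\delta>0$. For each coordinate with $|\arg\zeta_i|<\phi+\vartheta$, rotate the path so that $|\arg s_i|\le\vartheta$ and $|\arg(s_i\zeta_i)|<\phi$. That coordinate then does not contribute to $p''$ in (5). The contribution of coordinates with $|\zeta_i|<\delta$ is absorbed by the decay of $K$. By Cauchy's theorem, different admissible paths give the same value.

This continues (8) analytically, with the bound
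$$C\prod_i\int_0^\infty e^{\nu s|\zeta_i|-c_\vartheta s^n/2}ds\le Ce^{C|\zeta|^k}$$
by Young's inequality. Summability follows.

By (7), the image of $e^{-s}K(s')\,ds\,ds'$ under $(s,s')\mapsto s's^{1/k}$ has Mellin transform $\Gamma(1+a)$, so it is $e^{-s}ds$. Substituting (8) into (2) and using Lemma 5 identifies the sum with the solution for large positive $x$. Analytic continuation completes the proof. ∎

## 6. Borel summability without the cone condition

In this section the hypotheses of Theorem 3 hold.

### 6.1. A majorant and an approximating sequence

Write (1) as $u_t+AD^nu=G(x,t,Ju)$, and expand $G$ in powers of $x^{-1/N}$, $t$ and $w=(w_0,\dots,w_n)$. Form $G^+(x,t,v_0,\dots,v_n)$ by replacing each coefficient by its norm, and each component of $w_l$ by the scalar $v_l$.

Let $a^+(t)$ be the coefficient of the linear term $v_n$ in $G^+$ at $x=\infty$. Then $a^+(0)=0$, and $a^+\equiv0$ if $A(t)$ is constant.

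The scalar problem
$$v_t=\|A\|D^nv+G^+(x,t,Jv),\qquad v|_{t=0}=0,$$
has the form (1) on $[0,T_0]$ and satisfies Condition B. Since $Dx^{-\alpha}=\alpha x^{-\alpha-1}$, its formal solution $\tilde v=\sum v_{j\alpha}t^jx^{-\alpha}$ has nonnegative coefficients. For each $\alpha$ the series in $t$ converges on $|t|\le T_0$, because it solves a linear ODE with analytic coefficients.

Apply Lemma 5 without the cone condition, so that $M=1+\|A\|+a^+(T_0)$. Then (7), (8) and positivity give
$$\mathcal B_k\tilde v(\zeta,t)\le Ce^{\nu_1\zeta^k}\qquad(\zeta\ge0,\ \ 0\le t\le T_0,\ \ t\zeta^n\le c_0),\tag{9}$$
where $c_0$ depends only on $M$ and $n$.

Let $G_q$ be the Taylor polynomial of $G$ of degree $q$. Define formal series by $u^{(0)}=0$ and
$$(\partial_t+AD^n)u^{(q+1)}=f^{(q)}:=G_q(x,t,Ju^{(q)}),\qquad u^{(q+1)}|_{t=0}=0.\tag{10}$$
The coefficient of $t^{j+1}x^{-\alpha}$ is determined by finitely many coefficients of degree at most $j$ in $t$. By induction,
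$$|u^{(q)}_{j\alpha}|\le v_{j\alpha},\qquad u^{(q)}_{j\alpha}=u_{j\alpha}\ \text{ for }q\ge q(j,\alpha),\tag{11}$$
where $u_{j\alpha}$ are the coefficients of $\tilde u$. Hence $\mathcal B_ku^{(q)}\to\mathcal B_k\tilde u$ on the set $|t|\le T_0$, $|t\zeta^n|\le c_0$, and the required bound holds there. It remains to bound these functions uniformly on (3).

### 6.2. The equation in the Borel plane

Use the variables $t$ and $Z=(xt^{-1/n})^k$, and let $Q=-\partial_Z$. Then
$$t^jx^{-\alpha}=t^\mu Z^{-\alpha/k},\qquad\mu=j-\alpha/n.$$
On $t^\mu f_\mu(Z)$, the operator $t\partial_t$ at fixed $x$ acts as $\mu+\frac1{n-1}ZQ$. Since $t^{1/n}D=kZ^{1/n}Q$, there are constants $c_{lj}$ with
$$t^{l/n}D^l=\sum_{j=1}^lc_{lj}\,Z^{-(1-l/n)-(l-j)}\,ZQ^j,\qquad c_{ll}=k^l\qquad(1\le l\le n).\tag{12}$$
Thus $(\partial_t+AD^n)u=f$ becomes
$$Lu:=(t\partial_t+k^nA\,ZQ^n)u=tf-A\sum_{j=1}^{n-1}c_{nj}Z^{j-n}\,ZQ^ju.\tag{13}$$

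Apply the Borel transform $Z^{-\gamma}\mapsto\xi^{\gamma-1}/\Gamma(\gamma)$, and denote transforms by capital letters. The operator $ZQ^j$ becomes $U\mapsto(\xi^jU)'$. The $\mu$-component of $Lu$ becomes
$$(aU_\mu)'+\mu U_\mu,\qquad a(\xi)=\frac{\xi}{n-1}I+k^n\xi^nA.\tag{14}$$
For $\xi=re^{ik\theta}$ we have $\xi^{n-1}=r^{n-1}e^{in\theta}$. So $a$ is invertible in an open sector $\Sigma$ containing the rays with $\theta\in\overline\Theta$. Since $A$ is invertible, on these rays
$$\|a(\xi)^{-1}\|\le\varkappa(r):=\frac{K_0}{r+r^n},\qquad K_0=K_0(A,n,\Theta).\tag{15}$$

Call a *finite* sum $\sum t^\mu f_\mu(Z)$ *admissible* if each $f_\mu$ is a series in positive powers of $Z^{-1/(nN)}$ whose Borel transform converges near $0$ and continues analytically to $\Sigma$. This class is stable under products, multiplication by powers of $t$, and the operators $ZQ^j$ with $j\ge1$. By (12) it is stable under $D$.

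**Lemma 6.** *Every $u^{(q)}$ is admissible.*

*Proof.* If $u^{(q)}$ is admissible, so is $f^{(q)}$. The operator $t(\partial_t+AD^n)$ preserves $\mu$ and is injective on series vanishing at $t=0$. So $u^{(q+1)}$ has finitely many components. Their transforms converge near $0$ by (9) and (11).

Differentiate the transform of (13) $n-1$ times. The result is a linear ODE system for $U_\mu$ with polynomial coefficients, leading coefficient $a(\xi)$, and right side analytic in $\Sigma$. Hence $U_\mu$ continues to $\Sigma$. ∎

### 6.3. Weighted norms

Define $r_0$ by $(2r_0)^{n-1}=c_0$, and put
$$\ell(r)=2\int_{\max(r,r_0)}^\infty\varkappa(s)\,ds,\qquad\Lambda=\ell(0).$$
The proof rests on the fact that $\Lambda<\infty$.

Fix $\theta\in\overline\Theta$, $0<\tau\le e^{-\Lambda}T_0$, $R>r_0$ and a large $\nu$. Put
$$b=\nu\tau^{-1/(n-1)},\qquad\omega_\mu(r)=\tau^\mu e^{-br+|\mu|\ell(r)},\qquad\|f\|=\sum_\mu\int_0^R\omega_\mu(r)\,|F_\mu(re^{ik\theta})|\,dr.$$
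The norm is finite on admissible series. Since $\ell\ge0$ is nonincreasing, $\omega_{\mu+\mu'}(r+r')\le\omega_\mu(r)\omega_{\mu'}(r')$. Therefore
$$\|ff'\|\le\|f\|\,\|f'\|,\qquad\|t^\mu f\|\le\tau^\mu e^{\Lambda|\mu|}\|f\|,\qquad\|Z^{-\gamma}\|\le b^{-\gamma},\qquad\|x^{-\alpha}\|\le x_\nu^{-\alpha},\tag{16}$$
where $f,f'$ are any admissible series and $x_\nu=e^{-\Lambda/n}\nu^{1/k}$.

From now on, constants and the meaning of "$\nu$ large" are independent of $\theta,\tau,R,q$. Constants are also independent of $\nu$. Note that $b\ge\nu T_0^{-1/(n-1)}$ is large. Put $\gamma_0=1/(kN)$ and $\eta=\nu^{-\gamma_0}$.

**Lemma 7.** *For large $\nu$, $u=u^{(q)}$ and $1\le j\le n$,*
$$\sum_\mu\int_0^{r_0}\omega_\mu|U_\mu|\,dr\le C\eta,\qquad\sum_\mu\int_0^{r_0}\omega_\mu|(\xi^jU_\mu)'|\,dr\le C\eta b^{1-j},\qquad\sum_\mu(\omega_\mu|U_\mu|)\big|_{r=r_0}\le C\eta b^{1-n}.$$

*Proof.* With $\mu=j-\alpha/n$, let
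$$\Phi(r)=\sum_{j,\alpha}v_{j\alpha}\,\tau^\mu e^{\Lambda|\mu|}\frac{r^{\alpha/k}}{\Gamma(1+\alpha/k)}.$$
Put $t_\pm=\tau e^{\pm\Lambda}\le T_0$. Since $e^{\Lambda|\mu|}\le e^{\Lambda\mu}+e^{-\Lambda\mu}$, the bound (9) gives, for $r\le2r_0$,
$$\Phi(r)\le\sum_\pm\mathcal B_k\tilde v\big(r^{1/k}t_\pm^{-1/n},t_\pm\big)\le Ce^{s},\qquad s=\nu_2r\tau^{-1/(n-1)}=\frac{\nu_2}{\nu}\,br.$$
Here $\nu_2$ is a constant, taken so large that $s\ge1$ at $r=2r_0$.

The series $\Phi$ has nonnegative coefficients and exponents at least $\gamma_0$. Comparing with its value at $s=1$ improves the bound to $\Phi(r)\le Cs^{\gamma_0}e^s$. So for $\nu\ge4\nu_2$ and $r\le r_0$,
$$e^{-br}\Phi(2r)\le C\eta\,(br)^{\gamma_0}e^{-br/2}.$$
Polynomial factors in $\alpha$ are bounded by $C2^{\alpha/k}$. Hence (11) gives
$$\sum_\mu\omega_\mu|U_\mu|\le Cr^{-1}e^{-br}\Phi(2r),\qquad\sum_\mu\omega_\mu|(\xi^jU_\mu)'|\le Cr^{j-2}e^{-br}\Phi(2r).$$
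Integrate these inequalities, and evaluate the first at $r_0$. ∎

**Lemma 8.** *There is $C_*$ such that, for large $\nu$ and $0\le l\le n$,*
$$\|D^lu^{(q+1)}\|\le C_*\big(\nu^{l/n-1}\|f^{(q)}\|+\eta\big).\tag{17}$$

*Proof.* Write $u=u^{(q+1)}$, $f=f^{(q)}$, $Y_\mu=aU_\mu$, and
$$X=\sum_\mu\int_{r_0}^R\omega_\mu\big(|Y_\mu'|+b|Y_\mu|\big)\,dr<\infty.$$
Let $H_\mu$ denote the expression (14). By (15), $|Y_\mu'|\le|H_\mu|+|\mu|\varkappa|Y_\mu|$. Since $\ell'=-2\varkappa$ for $r>r_0$, almost everywhere on $(r_0,R)$
$$\frac d{dr}\big(\omega_\mu|Y_\mu|\big)\le\omega_\mu\big(|Y_\mu'|-b|Y_\mu|-2|\mu|\varkappa|Y_\mu|\big)\le\omega_\mu\big(2|H_\mu|-|Y_\mu'|-b|Y_\mu|\big).$$
Integrate, sum over $\mu$, and use Lemma 7 at $r_0$:
$$X\le2\|Lu\|+C\eta b^{1-n}.\tag{18}$$

For $0\le j\le n$, the matrix $\xi^ja^{-1}$ and its derivative are bounded on $r\ge r_0$. Together with Lemma 7 this gives
$$\|u\|\le C(\eta+X/b),\qquad\|ZQ^ju\|\le C(\eta b^{1-j}+X)\quad(1\le j\le n).\tag{19}$$
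By (13), (16) and (19),
$$\|Lu\|\le\tau e^\Lambda\|f\|+C\eta b^{1-n}+CX/b.$$
For large $\nu$ the last term is absorbed in (18), so $X\le C(\tau\|f\|+\eta b^{1-n})$.

Insert this in (19), and use (12) and (16). For $0\le l\le n$,
$$\|D^lu\|\le C\tau^{-l/n}b^{l/n-1}\big(\tau\|f\|+\eta b^{1-l}\big)=C\Big[(\tau^k/\nu)^{1-l/n}\|f\|+\eta\,\nu^{-l/k}\Big].$$
Since $\tau\le T_0$, this proves (17). ∎

### 6.4. End of proof of Theorem 3

Choose $T_1\le e^{-\Lambda}T_0$ with $C_*a^+(e^\Lambda T_1)\le\frac14$, and set $T=T_1/2$. If $A(t)$ is constant, then $T_1=e^{-\Lambda}T_0$ is allowed, and $\Lambda$ depends only on $A,n,\Theta$.

For $\tau\le T_1$, (16) gives
$$\|f^{(q)}\|\le G^+\big(x_\nu,\,e^\Lambda T_1,\,\|u^{(q)}\|,\dots,\|D^nu^{(q)}\|\big).$$
Suppose that
$$\|D^lu^{(q)}\|\le C_*(\nu^{l/n-1}\delta+\eta)\qquad(0\le l\le n).\tag{20}$$
Then $\|f^{(q)}\|$ is bounded by a quantity independent of $q,\theta,\tau,R$. As $\nu\to\infty$, that quantity tends to
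$$G^+(\infty,e^\Lambda T_1,0,\dots,0,C_*\delta)\le\tfrac14\delta+C\delta^2.$$
Fix $\delta$ small and then $\nu$ large, so that (20) implies $\|f^{(q)}\|\le\delta$ and the right sides of (20) are below $\min(1,\epsilon/2)$. By Lemma 8, (20) passes from $q$ to $q+1$. It holds for $q=0$, hence for all $q$. We may now let $R\to\infty$.

With $\xi=(t^{1/n}\zeta)^k$ we have
$$\mathcal B_ku^{(q)}(\zeta,t)=\sum_\mu t^\mu\int_0^\xi U_\mu^{(q)}.$$
This is analytic on the domain $0<|t|<T_1$, $\arg\zeta+\frac1n\arg t\in\Theta$. Taking $\tau=|t|$, we find there
$$|\mathcal B_ku^{(q)}(\zeta,t)|\le e^{b|\xi|}\|u^{(q)}\|\le e^{\nu|\zeta|^k}.$$
The domain is convex in $(\log\zeta,\log t)$, and the sequence converges to $\mathcal B_k\tilde u$ on its open subset $|t\zeta^n|<c_0$. Vitali's theorem gives the asserted continuation and bound. Continuity at $t=0$ holds because, for bounded $\zeta$ and small $t$, the point lies in the region of convergence.

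It remains to check that the sum solves (1). Let $t=\tau$ and $\Re(e^{ik\theta}Z)>b$. The Laplace transform in $\xi$ is then multiplicative, bounded by $\|\cdot\|$, compatible with (12) and (13), and equal to (2). So the sums of the $u^{(q)}$ satisfy the differential equation in (10), with $|Ju^{(q)}|\le\epsilon/2$.

By dominated convergence in (2), these sums converge to the sum $u$ of $\tilde u$, locally uniformly as analytic functions of $(x,t)$. Hence $u$ satisfies the equation. Again by (2), $u$ is continuous up to $t=0$ and vanishes there, and $Ju\to0$ in some $S(-\theta,\sigma)$ with $\sigma>\frac\pi{2k}$. The equation extends to this sector by analytic continuation. Uniqueness is Theorem 1(i). ∎

### 6.5. Proof of the Corollary

Take $\Theta$ centered at $\theta$. In (2), use rays with $|\arg s|\le\frac\pi2-\delta$, where $\delta$ is small. For large $|x|$, (3) shows that this defines $u(x,\cdot)$ in a sector of opening greater than $n\pi/k=(n-1)\pi$, bisected by $\arg t=n(\theta+\arg x)$.

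For fixed $\zeta$, the function $\mathcal B_k\tilde u$ is analytic in the disc $|t|<\varrho=\min(T,c_0|\zeta|^{-n})$. Its Taylor remainder of order $q$ in $t$ is at most $Ce^{\nu|\zeta|^k}(2|t|/\varrho)^q$ throughout (3). For $|t|\le\varrho/2$ this is Cauchy's estimate. For $|t|>\varrho/2$, bound the function and the Taylor polynomial separately.

Since $|\zeta|^n=|s|^{n-1}|x|^{-n}$, integration in (2) bounds the remainder of $u$ by $C^{q+1}\Gamma(1+(n-1)q)\,|t|^q$. ∎

## 7. Counterexamples: proof of Theorem 4

### 7.1. Narrow sectors

Let
$$u(x,t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{st-s^{1/n}x}\,ds.$$
For $|\arg x|\le\sigma<\frac\pi2-\frac\pi{2n}$, the integral and its derivatives converge and tend to $0$ as $x\to\infty$. The function solves $u_t=D^nu$. Moving the contour to the right shows that $u(x,0)=0$.

Its Laplace transform in $t$ is $e^{-s^{1/n}x}\ne0$, and $u(x,t)=t^{-1}u(xt^{-1/n},1)$. So $u(\cdot,t)\not\equiv0$ for every $t>0$. This proves (i).

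### 7.2. Singular directions

Put
$$h_\pm(x,t)=\int_0^{\mp i\infty}e^{-px+tp^2}dp.$$
By rotation of the path, $h_\pm$ solves $u_t=u_{xx}$, $u_I=1/x$ in $S(\pm\frac\pi2,\sigma)$ for every $\sigma<\frac{3\pi}4$. For $x,t>0$,
$$h_--h_+=i\sqrt{\pi/t}\;e^{-x^2/4t}\ne0.\tag{21}$$
A solution in $S(0,\sigma)$ with $\sigma>\frac\pi4$ would share with each of $h_\pm$ a sector of opening greater than $\frac\pi2$ containing the positive axis. By Lemma 1 it would equal both there, contradicting (21). This proves (ii).

### 7.3. Degenerate leading matrix

Take the system
$$\partial_tu_0=\partial_x^3u_0,\qquad\partial_tu_j=e^{4\pi ij/13}\partial_x^2u_j\quad(1\le j\le13),$$
with all data equal to $1/x$. Here $\frac\pi{2k}=\frac\pi3$.

Every sector with $\sigma>\frac\pi3$ contains, modulo $2\pi$, some $S(\frac{2\pi j}{13},\frac\pi3-\frac\pi{13})$, and $\frac\pi3-\frac\pi{13}>\frac\pi4$. After a rotation, $u_j$ would contradict (ii). This proves (a).

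### 7.4. Two space variables

Suppose that
$$u_t=(\partial_1+\partial_2)^2u,\qquad u_I=\frac1{x_1x_2},$$
has a solution in $S(\psi,\sigma)$, where $\sigma>\frac\pi4$, $0<\psi_1<\frac\pi4$ and $-\frac\pi4<\psi_2<0$. Decrease $\sigma$, keeping it above $\frac\pi4$, so that the two factors lie in the sectors of $h_+$ and $h_-$ respectively.

The function
$$(x_2-x_1)u-h_+(x_1,t)+h_-(x_2,t)$$
solves the same equation, has zero data and is polynomially bounded. By Lemma 1 it vanishes. Setting $x_1=x_2>0$ contradicts (21).

Now let $\omega=e^{2\pi i/9}$, and take the diagonal system of the 81 equations
$$\partial_tu_{jl}=(\omega^j\partial_1+\omega^l\partial_2)^2u_{jl}\qquad(0\le j,l\le8)$$
with the same data. Since $\frac{2\pi}9<\frac\pi4$, every $\psi$ is excluded by one of them. This proves (b).

### 7.5. Non-analytic dependence on time

We use Watson's theorem [1] in the following form. Let $y$ be analytic in $S(\psi,\sigma)$, with $d=1$ and $\sigma>\frac\pi{2k}$. If
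$$\Big|y-\sum_{\alpha<a}y_\alpha x^{-\alpha}\Big|\le C^{a+1}\Gamma(1+a/k)\,|x|^{-a}\qquad(a\in\mathbb N),$$
then $\sum y_\alpha x^{-\alpha}$ is $k$-summable in the direction $-\psi$.

Let $\varphi(t)$ be real, $C^\infty$ and nowhere analytic, and let $\lambda_j=e^{2\pi ij/3}$. For $j\in\mathbb Z/3$ consider
$$\partial_tu_j=\lambda_j\partial_x^2u_j,\qquad\partial_tv_j=\lambda_{j+1}\partial_x^2v_j+\varphi(t)u_j,\qquad u_j|_{t=0}=\frac1x,\quad v_j|_{t=0}=0.$$
Suppose $y=(u_j,v_j)_j$ is a solution in $S(\psi,\sigma)$ with $\sigma>\frac\pi4$. Write the integrated system as $y=y_I+\mathcal Ky$, so that
$$y=\sum_{l<q}\mathcal K^ly_I+\mathcal K^qy.$$
The coupling occurs at most once in each nonzero term of $\mathcal K^q$. So there are at most $q+1$ terms, each with $q$ time integrations and $2q$ or $2q-2$ derivatives. In smaller sectors, Cauchy's estimates give $|\mathcal K^qy|\le C^qq!\,|x|^{2-2q}$. Likewise, $\mathcal K^ly_I$ is a combination of $x^{-2l\pm1}$ with coefficients $O(C^ll!)$.

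By Watson's theorem, for fixed $t>0$ the function $\mathcal B_2\tilde y$ continues analytically along an entire ray. We show that this is impossible.

A termwise computation gives
$$\partial_\zeta\mathcal B_2\big(e^{\tau\partial_x^2}x^{-1}\big)=\frac2{\sqrt\pi}\,\frac1{1-4\tau\zeta^2}.$$
With $z=1/(4\zeta^2)$, Duhamel's formula then yields
$$\partial_\zeta\mathcal B_2\tilde u_j=\frac2{\sqrt\pi}\,\frac z{z-\lambda_jt},\qquad\partial_\zeta\mathcal B_2\tilde v_j=\frac{2z}{\sqrt\pi}\int_0^t\frac{\varphi(s)\,ds}{z-\lambda_js-\lambda_{j+1}(t-s)}.$$
As $\zeta$ runs along a ray, $z$ runs from $\infty$ to $0$. It must meet the boundary of the triangle with vertices $\lambda_jt$.

At a vertex, the first function has a pole. On a side, the integral is, after an affine change of variable, a constant multiple of the Cauchy transform of the real density $\varphi$. If it continued across the side from one half-plane, then by conjugation it would continue from the other. Its jump, a multiple of $\varphi$, would then be analytic near that point. This contradiction proves (c). ∎

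**Note.** By Lemma 1, any such solution satisfies $xu_j+2\lambda_jt\,\partial_xu_j=1$. The coupling can therefore be replaced by $\varphi(t)x^{-1}(1-2\lambda_jt\,\partial_xu_j)$. The resulting counterexample satisfies every hypothesis of [8, Theorems 1 and 2] except the cone condition.
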